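\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\R}{\mathbb R}

\title{A short proof of the sharp $L^6$ and $(3,\delta)$-energy estimates on the truncated cone in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Demeter's bound
\[
\E_{3,\delta}(P)\lesssim_\varepsilon(\#P)\,\delta^{-\varepsilon}
\max\{\delta^{-(2d+2)},\delta^{-(4d-1)}\}
\]
for $(\delta,d)$-Katz--Tao sets on the truncated cone, $1<d\le2$, and of his $L^6$ Fourier estimate for Frostman measures. The tools are the Fourier transform of a Gaussian and Plancherel's theorem. No incidence theorem is used. The proof also removes the $\varepsilon$-loss when $d>3/2$.
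\end{abstract}

\section{Introduction}

\subsection{The results for the cone}

Let
\[
\C=\{(x,y,t):x^2+y^2=t^2,\ \tfrac12\le t\le1\}.
\]
In the linear coordinates $(a,b,c)=(t+x,y,t-x)$ the cone has equation $ac=b^2$, so its points with $a\ne0$ take the form
\[
p(r,\theta)=(r,r\theta,r\theta^2).
\]
Distances are always measured in the variables $(x,y,t)$. Throughout, $1<d\le2$ and $0<\delta\le1$, and implicit constants may depend on $d$. We write $\widehat\mu(\xi)=\int e^{-2\pi ip\cdot\xi}\,d\mu(p)$, and $\|\mu\|$ denotes total variation. We study positive measures on $\C$ obeying the Frostman condition
\begin{equation}\label{frostman}
\mu(B(q,\rho))\le C\rho^d,\qquad q\in\R^3,\quad 0<\rho\le2.
\end{equation}
In particular $\|\mu\|\lesssim_C1$. The first two theorems below are due to Demeter \cite{D}, apart from their assertions about $\varepsilon=0$.

\begin{theorem}\label{thm:fourier}
If a probability measure $\mu$ on $\C$ satisfies \eqref{frostman}, then for all $\varepsilon>0$ and $R\ge2$,
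\[
\int_{B(0,R)}|\widehat\mu(\xi)|^6\,d\xi\lesssim_{\varepsilon,C}R^\varepsilon\max\{R^{5-3d},R^{2-d}\}.
\]
For $d>3/2$ one may take $\varepsilon=0$.
\end{theorem}

The discrete counterpart concerns $(\delta,d,C)$-Katz--Tao (KT) sets. These are the sets $P$ with
\begin{equation}\label{kt}
\#(P\cap B(q,\rho))\le C(\rho/\delta)^d,\qquad q\in\R^3,\quad\delta\le\rho\le2.
\end{equation}
Given a constant $C_*>0$, the $(3,\delta)$-energy of $P$ is
\[
\E_{3,\delta}(P)=\#\{(p_1,\dots,p_6)\in P^6:|p_1+p_2+p_3-p_4-p_5-p_6|\le C_*\delta\}.
\]

We recall from \cite{D} the two examples that dictate the exponents. Both consist of $\asymp\delta^{-d}$ points $p(r,\theta)$ with $1\le r\le\frac32$ and $0\le\theta\le\frac12$, where $\delta$ is small. They become $\delta$-separated once $\delta$ is adjusted by a constant factor. Both use Cauchy--Schwarz: if the triple sums of $n$ points are covered by $M$ balls of radius $\delta$, then the energy is $\gtrsim n^6/M$.

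\medskip\noindent\textbf{The flat example.}
For each $\theta_0\in\delta^{(d-1)/2}\mathbb Z\cap[0,\frac14]$, take the $n\asymp\delta^{-(d+1)/2}$ points
\[
p(r,\theta_0+v/r)=r(1,\theta_0,\theta_0^2)+v(0,1,2\theta_0)+O(\delta),
\qquad r\in\delta\mathbb Z,\quad v\in\delta^{d/2}\mathbb Z\cap[0,\tfrac12\sqrt\delta].
\]
Each such group has $M\lesssim n$, so the union has energy $\gtrsim\delta^{-(d-1)/2}n^5\asymp\delta^{-(3d+2)}$. A $\rho$-ball sees $O(\rho/\delta)$ values of $r$. For each of them it sees $O(1+\rho\delta^{-d/2})$ angles if $\rho\le\sqrt\delta$, and $O(\delta^{(1-d)/2}+\rho\delta^{1-d})$ angles otherwise. Both counts are $O((\rho/\delta)^{d-1})$, so \eqref{kt} holds with $C=O(1)$.

\medskip\noindent\textbf{The radial example.}
Take $r\in\delta^{d-1}\mathbb Z$ and $\theta\in\delta\mathbb Z$. A $\rho$-ball contains $\lesssim(1+\rho\delta^{1-d})\rho/\delta\lesssim(\rho/\delta)^d$ points. The $a$-coordinate of a triple sum takes $O(\delta^{1-d})$ values. Hence $M\lesssim\delta^{-(d+1)}$, and the energy is $\gtrsim\delta^{-(5d-1)}$.

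\begin{theorem}\label{thm:main}
If $P\subset\C$ is a $\delta$-separated $(\delta,d,C)$-KT set with $N$ points, then for all $\varepsilon>0$,
\[
\E_{3,\delta}(P)\lesssim_{\varepsilon,C,C_*}N\delta^{-\varepsilon}\max\{\delta^{-(2d+2)},\delta^{-(4d-1)}\}.
\]
For $d>3/2$ one may take $\varepsilon=0$.
\end{theorem}

Since $N\lesssim_C\delta^{-d}$, this gives $\E_{3,\delta}(P)\lesssim\delta^{-\varepsilon}\max\{\delta^{-(3d+2)},\delta^{-(5d-1)}\}$, which the examples show to be sharp up to $\delta^{-\varepsilon}$.

In the last section we read off both theorems from one estimate for the Gaussian energy
\begin{equation}\label{energy}
\En_\delta(\mu):=\int e^{-\pi|p_1+p_2+p_3-p_4-p_5-p_6|^2/\delta^2}\,d\mu^{\otimes6}
=\delta^3\int_{\R^3}|\widehat\mu(\xi)|^6e^{-\pi\delta^2|\xi|^2}\,d\xi.
\end{equation}

\begin{theorem}\label{thm:measure}
Let $0<\beta\le\frac12$ and $\beta<d-1$. Every positive measure $\mu$ on $\C$ satisfying \eqref{frostman} obeys
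\[
\En_\delta(\mu)\lesssim_{\beta,C}\|\mu\|\,\delta^{d+2\beta}.
\]
\end{theorem}

The restriction $\beta<d-1$ reflects the flat example, and $\beta\le\frac12$ reflects the radial one.

\subsection{The method and earlier work}

The proof in \cite{D} sorts triple sums by dyadic angular scale and treats the smallest scale separately. For each remaining sum, a Lorentz rescaling and a nonlinear map turn its representations into point--line incidences. After the KT condition has been carried through these maps, the incidences are counted by the theorem of Fu and Ren \cite{FR}. Random sampling then transfers the result to measures.

We keep two observations from \cite{D}: one of the six points matters only through the fact that it lies on the cone, and a sector of width $\rho$ has mass $O(\rho^{d-1})$. All the steps just listed are replaced by the study of a function of one variable,
\begin{equation}\label{F}
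F_\lambda(\phi)=\int e^{-\pi i\lambda r(\phi-\theta)^2}\,d\mu(r,\theta),\qquad\lambda>0,\quad\phi\in\R.
\end{equation}
This is the restriction of $\widehat\mu$ to a parabola on the dual cone. Completing a square bounds the energy by an average of $\|F_\lambda\|_5^5$. The sector bound reduces this fifth moment to a weighted second moment of $\widehat{F_\lambda}$. Finally, $\widehat{F_\lambda}$ is given exactly by the planar Fourier transform of a copy of $\mu$, so averaging in $\lambda$ leaves only Riesz energies.

The analogous problem for the parabola goes back to Orponen \cite{O}; see \cite{DO} for later developments. The work closest in spirit to ours is that of Orponen, Puliatti and Py\"or\"al\"a \cite{OPP}, extended to other curves by Yi \cite{Y}. They use Sobolev smoothing and Riesz energies to obtain the sharp sixth moment for measures of dimension at least $2/3$. Our argument relies on the curvature of the slices $r=\text{const}$ varying with $r$, and it does not address the conjectures for the parabola and the parabolic cylinder discussed in \cite{D}.

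The individual devices below are classical, and we prove what we need. Slicing the cone into parabolas is familiar in restriction theory, see for instance \cite{N}. Lemma \ref{lem:riesz} is the usual Riesz energy bound \cite{M}. Lemma \ref{lem:sixth} controls concentration by a characteristic function, as in Esseen's inequality \cite{Es}. Lemma \ref{lem:fifth} uses a truncated form of the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO}, and we borrow the level-dependent smoothing from its proofs in \cite{L} and \cite[Theorem 1.43]{BCD}.

\section{The setup: Gaussians and two changes of coordinates}

In this section and the next, $\mu$ and $\beta$ are as in Theorem \ref{thm:measure}, and constants may depend on $C$ and $\beta$. We repeatedly use
\begin{equation}\label{gauss}
\int_\R e^{-\pi z\phi^2}e^{-2\pi ik\phi}\,d\phi=z^{-1/2}e^{-\pi k^2/z},\qquad\operatorname{Re}z>0,
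\end{equation}
with the principal square root. By bounded convergence, this also holds in the sense of tempered distributions for purely imaginary $z\ne0$.

\begin{lemma}\label{lem:riesz}
Let $0<\alpha<s\le n$. Let $\nu$ be a complex measure on $\R^n$ with $|\nu|(B(q,\rho))\lesssim\min\{1,\rho\}^s$ for all $q$ and all $\rho>0$. Then
\begin{gather}
\int e^{-\pi|q-p|^2/\rho^2}\,d|\nu|(p)\lesssim\min\{1,\rho\}^s,\label{ball}\\
\int_{\R^n}|\widehat\nu(\zeta)|^2|\zeta|^{\alpha-n}\,d\zeta\lesssim\|\nu\|.\label{riesz}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{ball}, dominate the Gaussian by $\sum_{j\ge1}e^{-\pi(j-1)^2}1_{B(q,j\rho)}$. It follows that
\[
\int|\widehat\nu(\zeta)|^2e^{-\pi\rho^2|\zeta|^2}\,d\zeta
=\rho^{-n}\iint e^{-\pi|q-p|^2/\rho^2}\,d\nu(p)\,d\overline\nu(q)
\lesssim\|\nu\|\rho^{-n}\min\{1,\rho\}^s.
\]
Integrating against $\rho^{n-\alpha-1}d\rho$ over $(0,\infty)$ gives \eqref{riesz}.
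\end{proof}

\subsection{The linear coordinates}

By \eqref{energy}, $\En_\delta(\mu)^{1/6}$ is subadditive in $\mu$. Cutting $\C$ into $O(1)$ pieces and rotating, we may therefore assume that $\mu$ is supported within distance $\frac1{100}$ of a point $(x,y,t)=(t_0,0,t_0)\in\C$. For $p_1,\dots,p_5$ in the support, put
\[
S=p_1+p_2+p_3-p_4-p_5.
\]
The points $p_i$ and $S$ all satisfy $|a-2t_0|\le\frac1{10}$ and $|b|\le\frac1{20}$, so they lie in the convex set
\[
U=\{(a,b,c):\tfrac12\le a\le3,\ |b|\le a/10\}.
\]
In particular, we may regard $\mu$ as a measure in the variables $\frac12\le r\le3$, $|\theta|\le\frac1{10}$, as in \eqref{F}. For $\rho\le1$, a sector $|\theta-\theta_0|\le\rho$ is covered by $O(1/\rho)$ balls of radius $\rho$. Hence
\begin{equation}\label{sector}
\mu\{|\theta-\theta_0|\le\rho\}\lesssim\min\{1,\rho\}^{d-1},\qquad\theta_0\in\R,\quad\rho>0.
\end{equation}

\subsection{The planar measure}

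Let $m$ be the measure on $\R^2$ obtained by pushing $r^{-1/2}\mu$ forward under
\[
(r,\theta)\longmapsto\Bigl(-\frac1{2r},\theta\Bigr).
\]
Taking $z=i\lambda r$ in \eqref{gauss}, we find the Fourier transform of the bounded function $F_\lambda$:
\begin{equation}\label{key}
\widehat{F_\lambda}(k)=\int(i\lambda r)^{-1/2}e^{\pi ik^2/(\lambda r)}e^{-2\pi ik\theta}\,d\mu
=(i\lambda)^{-1/2}\,\widehat m(k^2/\lambda,k).
\end{equation}
This is the key identity. About $m$ we only need the following.

\begin{lemma}\label{lem:m}
We have
\[
\int_{\R^2}|\widehat m(\zeta)|^2|\zeta|^{\beta-1}\,d\zeta\lesssim\|\mu\|,
\qquad
\sup_{\eta\in\R}\int_\R|\widehat m(\eta,k)|^2|k|^{\beta-1}\,dk\lesssim\|\mu\|.
\]
\end{lemma}

\begin{proof}
Since $r\asymp1$, the point $p(r,\theta)$ is a Lipschitz function of $(-\frac1{2r},\theta)$. Thus Lemma \ref{lem:riesz} applies to $m$ with $n=2$, $s=d$ and $\alpha=1+\beta$, which gives the first bound.

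For fixed $\eta$, the function $\widehat m(\eta,\cdot)$ is the Fourier transform of the projection of $r^{-1/2}e^{\pi i\eta/r}\mu$ to the $\theta$-axis. By \eqref{sector}, Lemma \ref{lem:riesz} applies to this projection with $n=1$, $s=d-1$ and $\alpha=\beta$, uniformly in $\eta$.
\end{proof}

\section{The energy estimate for measures}

We prove Theorem \ref{thm:measure} in three steps.

\subsection{Removing the sixth point}

\begin{lemma}\label{lem:sixth}
We have $\En_\delta(\mu)\lesssim\delta^{d+1}J$, where
\[
J=\int_0^\infty e^{-\pi\delta^2\lambda^2}\lambda^{1/2}\|F_\lambda\|_{L^5(\R)}^5\,d\lambda.
\]
\end{lemma}

\begin{proof}
The function $H=c-b^2/a$ vanishes on the cone. On $U$, its gradient in $(x,y,t)$ has length $\sqrt2(1+b^2/a^2)\le\sqrt3$. So $H(S)^2\le3|S-p_6|^2$ for $p_6$ in the support of $\mu$, and
\[
e^{-\pi|S-p_6|^2/\delta^2}\le e^{-\pi|S-p_6|^2/(2\delta)^2}\,e^{-\pi H(S)^2/(2\delta)^2}.
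\]
By \eqref{ball}, the first factor on the right has integral $O(\delta^d)$ in $p_6$. From now on write $S=(a,b,c)$. Since $a\asymp1$, we may insert the weight $a^{-1/2}$ and then use \eqref{gauss} to get
\[
\En_\delta(\mu)\lesssim\delta^d\int a^{-1/2}e^{-\pi H(S)^2/(2\delta)^2}\,d\mu^{\otimes5}
=\delta^{d+1}\int_\R e^{-\pi\delta^2\lambda^2}I(\lambda)\,d\lambda,
\]
where
\[
I(\lambda)=\int a^{-1/2}e^{-\pi i\lambda(c-b^2/a)}\,d\mu^{\otimes5}.
\]
As $I(-\lambda)=\overline{I(\lambda)}$, it suffices to show that $|I(\lambda)|\le\lambda^{1/2}\|F_\lambda\|_5^5$ for $\lambda>0$.

With the same signs as in $S$, we have $\sum_{j=1}^5\pm r_j(\phi-\theta_j)^2=a\phi^2-2b\phi+c$. Hence for $\tau>0$, Fubini and \eqref{gauss} give
\[
\int_\R F_\lambda^3\,\overline{F_\lambda}^{\,2}\,e^{-\pi\tau\phi^2}\,d\phi
=\int(\tau+i\lambda a)^{-1/2}e^{-\pi\lambda^2b^2/(\tau+i\lambda a)}e^{-\pi i\lambda c}\,d\mu^{\otimes5}.
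\]
The left side has modulus at most $\|F_\lambda\|_5^5$. As $\tau\to0$, the right side tends to $(i\lambda)^{-1/2}I(\lambda)$ by bounded convergence.
\end{proof}

\subsection{The fifth moment for fixed $\lambda$}

\begin{lemma}\label{lem:fifth}
Uniformly in $\lambda>0$,
\[
\|F_\lambda\|_5^5\lesssim\int_\R\min\{1,|k|/\lambda\}^{3\beta}\,|\widehat{F_\lambda}(k)|^2\,dk.
\]
\end{lemma}

\begin{proof}
For $\sigma>0$ put $\rho=1/(\lambda\sigma)$, and let $G_\sigma$ be the convolution of $F_\lambda$ with $\rho^{-1}e^{-\pi\phi^2/\rho^2}$. Thus $\widehat{G_\sigma}(k)=e^{-\pi\rho^2k^2}\widehat{F_\lambda}(k)$. By \eqref{key} and \eqref{gauss},
\[
G_\sigma(\phi)=\int(i\lambda r)^{-1/2}z^{-1/2}e^{-\pi(\phi-\theta)^2/z}\,d\mu,
\qquad z=\rho^2+\frac1{i\lambda r}=\rho\Bigl(\rho-\frac{i\sigma}r\Bigr).
\]
Let $\ell=\rho+\sigma$. Then $|z|\asymp\rho\ell$, so $\lambda|z|\asymp\ell/\sigma$ and $\operatorname{Re}(1/z)=\rho^2/|z|^2\asymp\ell^{-2}$. By \eqref{sector}, we may apply \eqref{ball} to the projection of $\mu$ to the $\theta$-axis. Since $\beta\le\min\{\frac12,d-1\}$, this gives
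\[
|G_\sigma(\phi)|\lesssim(\sigma/\ell)^{1/2}\min\{1,\ell\}^{d-1}\le(\sigma/\ell)^\beta\ell^\beta=\sigma^\beta.
\]
So there is a constant $K$, independent of $\lambda$ and $\sigma$, with $|G_\sigma|\le K\sigma^\beta$ and $|F_\lambda|\le\|\mu\|\le K$.

Fix $\phi$, and define $\sigma_0\in[0,1]$ by $2K\sigma_0^\beta=|F_\lambda(\phi)|$. For $0<\sigma\le\sigma_0$ we have $|F_\lambda(\phi)-G_\sigma(\phi)|\ge\frac12|F_\lambda(\phi)|$. Also $\int_0^{\sigma_0}\sigma^{3\beta-1}d\sigma\asymp|F_\lambda(\phi)|^3$. Therefore
\[
|F_\lambda(\phi)|^5\lesssim\int_0^1|F_\lambda(\phi)-G_\sigma(\phi)|^2\sigma^{3\beta-1}\,d\sigma.
\]
Integrate in $\phi$ and apply Plancherel's theorem, allowing both sides to be infinite. Since $(1-e^{-\pi\rho^2k^2})^2\lesssim\min\{1,\rho|k|\}^2$, we obtain
\[
\|F_\lambda\|_5^5\lesssim\int_\R|\widehat{F_\lambda}(k)|^2\int_0^1\min\Bigl\{1,\frac{|k|}{\lambda\sigma}\Bigr\}^2\sigma^{3\beta-1}\,d\sigma\,dk.
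\]
The inner integral is $O(\min\{1,|k|/\lambda\}^{3\beta})$, because $0<3\beta<2$.
\end{proof}

\subsection{Integrating over $\lambda$}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
By Lemma \ref{lem:sixth}, we must show that $J\lesssim\delta^{2\beta-1}\|\mu\|$. Insert Lemma \ref{lem:fifth} and \eqref{key} into $J$, and for fixed $k\ne0$ substitute $\eta=k^2/\lambda$. This turns $d\lambda/\lambda$ into $d\eta/\eta$ and $|k|/\lambda$ into $\eta/|k|$. Keeping $\lambda$ as shorthand for $k^2/\eta$, we get
\[
J\lesssim\int_\R\int_0^\infty e^{-\pi\delta^2\lambda^2}\,w\,|\widehat m(\eta,k)|^2\,d\eta\,dk,
\qquad w=\frac{\lambda^{1/2}}\eta\min\Bigl\{1,\frac\eta{|k|}\Bigr\}^{3\beta}.
\]
If $\eta\le|k|$, then
\[
w=\lambda^{1-2\beta}|k|^{\beta-1}\eta^{\beta-1/2},
\]
and $\eta^{\beta-1/2}\le\max\{1,\eta^{-1/2}\}$. If $\eta\ge|k|$, then $\lambda\le\eta$, so
\[
w\le\lambda^{1/2-\beta}\eta^{\beta-1}.
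\]
In both cases the power of $\lambda$ lies in $[0,1-2\beta]$, and for $\gamma$ in this interval $\lambda^\gamma e^{-\pi\delta^2\lambda^2}\lesssim\delta^{-\gamma}\le\delta^{2\beta-1}$. Consequently
\[
e^{-\pi\delta^2\lambda^2}\,w\lesssim\delta^{2\beta-1}\Bigl(|(\eta,k)|^{\beta-1}+1_{\{\eta<1\}}\,\eta^{-1/2}|k|^{\beta-1}\Bigr).
\]
Since $\int_0^1\eta^{-1/2}d\eta<\infty$, the two bounds of Lemma \ref{lem:m} give $J\lesssim\delta^{2\beta-1}\|\mu\|$.
\end{proof}

\section{$L^6$ Fourier moments and the energy of KT sets}

If $d>3/2$, choose $\beta=\frac12$. If $d\le3/2$, assume as we may that $\varepsilon<d-1$, and choose $\beta=d-1-\varepsilon/2$. Theorem \ref{thm:measure} then reads
\begin{equation}\label{final}
\En_\delta(\mu)\lesssim_{\varepsilon,C}\|\mu\|\,\delta^{-\varepsilon}\max\{\delta^{3d-2},\delta^{d+1}\},
\end{equation}
with $\varepsilon=0$ allowed when $d>3/2$.

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
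By \eqref{energy}, $\int_{B(0,R)}|\widehat\mu|^6\le e^\pi R^3\En_{1/R}(\mu)$. Now use \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $p\in P$, spread mass $\delta^d$ uniformly over the cap $\C\cap B(p,\delta)$, whose area is $\asymp\delta^2$. Let $\mu$ be the sum of these measures, so that $\|\mu\|=N\delta^d$. A ball of radius $\rho\le\delta$ meets $O(1)$ caps by separation, and so has mass $\lesssim\delta^d(\rho/\delta)^2\le\rho^d$. A ball of radius $\rho\ge\delta$ meets $O_C((\rho/\delta)^d)$ caps by \eqref{kt}. Hence \eqref{frostman} holds with a constant depending only on $C$.

Each sextuple counted by $\E_{3,\delta}(P)$ contributes at least $e^{-\pi(C_*+6)^2}\delta^{6d}$ to $\En_\delta(\mu)$. By \eqref{final},
\[
\E_{3,\delta}(P)\lesssim_{C_*}\delta^{-6d}\En_\delta(\mu)
\lesssim_{\varepsilon,C}N\delta^{-\varepsilon}\max\{\delta^{-(2d+2)},\delta^{-(4d-1)}\}.\qedhere
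\]
\end{proof}

\begin{remark}
For $d\le3/2$ the loss is at most one logarithm. As $\beta\uparrow d-1$, the only constant in the proof that blows up is the one in \eqref{riesz}, where $\int_0^1\rho^{s-\alpha-1}d\rho=(d-1-\beta)^{-1}$, and it enters linearly. Taking $\beta=d-1-1/\log(1/\delta)$ for small $\delta$ therefore replaces $\delta^{-\varepsilon}$ by $\log(1/\delta)$ in Theorem \ref{thm:main}, and $R^\varepsilon$ by $\log R$ in Theorem \ref{thm:fourier}.
\end{remark}

\end{document}
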